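# Stability and Optimal Balance under Range-Rule Minimization: Fixed and Growing Numbers of Factors

Claude

*Autonomous unpublished manuscript*

## Abstract

Pocock–Simon minimization is often run with the range criterion, which adds absolute marginal imbalances. Its existing stability theory concerns squared imbalances, so inference under the range rule has rested on assumed limit theorems. We prove that the two-arm range rule satisfies a geometric drift condition for any number of independent factors, with arbitrary prevalences, weights and biased-coin probability. We then determine how well it balances. With $F$ equally weighted factors, $n$ participants and coin probability $p$, the mean absolute marginal imbalance has exact order $\min\{\sqrt n,\sqrt F/(2p-1)\}$. No sequential design with allocation probabilities in $[1-p,p]$ achieves a smaller order. Every margin has exponential tails on the scale $\sqrt F/(2p-1)$, uniformly in $n$. For large $F$, the constants are uniform in $p$, and the factors may be dependent within groups of bounded size. As a consequence, the joint limit conditions used in sampling and rerandomization inference hold for these designs.

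## 1. Introduction

Minimization balances treatment groups on several prognostic factors without stratifying on every combination of their levels (Pocock and Simon, 1975; Coart et al., 2023). Under the range criterion, the preferred treatment is the one that gives the smaller sum of absolute marginal imbalances. The method is used in the expectation that these imbalances stay bounded as enrollment continues, and stay small when the factors are numerous.

For squared imbalances, boundedness is well understood (Hu and Hu, 2012; Hu and Zhang, 2020), and it supports covariance estimation and testing (Zhao et al., 2024). Recent work treats deterministic Euclidean balancing (Czerwiński et al., 2026), other procedures with many covariates (Tao and Zhang, 2026a), and a modified rule that acts on the largest imbalance (Tao and Zhang, 2026b). For absolute imbalances, Johnson et al. (2024) and Zhai and Hu (2026) appeal to simulation.

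Kojima (2026) developed sampling and randomization calibrations for the range rule under assumed limits for one and three allocation paths. That paper shows that a finite-step geometric drift condition would imply these limits, but does not establish the condition. It also identifies the obstacle: the sum of absolute imbalances has positive drift at arbitrarily distant states.

The closest quantitative result is due to Bansal and Spencer (2020, Section 3.2). They analyze a majority rule for vectors uniform on $\{-1,1\}^F$ and obtain exponential tails on the scale $\sqrt F$. In their model the vote is symmetric at every state, so each coordinate always has a restoring drift. Minimization is also a vote, but it lacks this symmetry. Its mean can be of order $F$, and a large margin can be driven away from zero by the other factors.

We make three contributions. First, we prove geometric drift for independent factors, and for all sufficiently nearby joint distributions. This covers every design in the numerical studies of Kojima (2026). The key observation is that the margins regain a restoring drift once their proportional share of the overall imbalance is subtracted.

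Second, we find the exact order of imbalance and show that it is optimal among sequential designs. The main step controls the time during which the vote is far from balanced. With many factors, the vote responds almost linearly to any small group of them, which allows dependence within groups.

Third, we deduce the joint Gaussian limit for any number of regenerated allocation paths. We also obtain an explicit sampling distribution in a regime with many more strata than participants.

Section 2 specifies the design, and Section 3 states the main results. Section 4 gives design-stage consequences, and Section 5 discusses their scope. The Supplementary Material contains all proofs.

## 2. Allocation rule and imbalance process

### 2.1 The range rule

Let $X_i=(X_{i1},\ldots,X_{iF})$ be independent copies of a factor profile $X$. Each factor has finitely many levels, and at least two. Let $Z_i\in\{-1,1\}$ be the treatment sign, and put
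$$
D_{n,0}=\sum_{i\le n}Z_i,\qquad D_{n,f\ell}=\sum_{i\le n}Z_i\mathbf 1(X_{if}=\ell).
$$
The array $D_n=(D_{n,f\ell})$ lies in the set $\mathcal D$ of integer arrays $d$ whose sums $\sum_\ell d_{f\ell}$ have a common value $d_0$. We write $\|d\|_1=\sum_{f,\ell}|d_{f\ell}|$.

Given weights $w_0\ge0$ and $w_1,\ldots,w_F>0$, the range criterion for the candidate sign $z$ is
$$
\mathcal I_i(z)=w_0|D_{i-1,0}+z|+\sum_f w_f|D_{i-1,fX_{if}}+z|.
$$
The minimizing sign is chosen with probability $p\in(1/2,1]$, and a fair coin settles ties. Set $\theta=2p-1$ and $\operatorname{sgn}0=0$, and define the *vote*
$$
B(d,x)=w_0\operatorname{sgn}d_0+\sum_f w_f\operatorname{sgn}d_{fx_f}.
$$
Since $\mathcal I_i(1)-\mathcal I_i(-1)=2B(D_{i-1},X_i)$, the rule is equivalent to
$$
E[Z_i\mid X_1,\ldots,X_i,Z_1,\ldots,Z_{i-1}]=-\theta\operatorname{sgn}B(D_{i-1},X_i).\tag{2.1}
$$
Thus $D_n$ is a Markov chain. It starts at $0$, except that $E_d$ denotes expectation from the initial state $d$.

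*Equal weights* means $w_1=\cdots=w_F=1$ and $w_0\in\{0,1\}$. Kojima (2026) uses $w_0=1$.

For comparison, call any sequential design *$\theta$-admissible* if $X_i$ is independent of earlier profiles and assignments, and the left side of (2.1) is at most $\theta$ in absolute value. Such a design may use the whole history and the distribution of $X$.

### 2.2 Factor distributions and geometric drift

Fix $\delta\in(0,1/2]$. We use two conditions.

**Condition I.** The factors are independent, and every level has probability at least $\delta$.

**Condition G.** The factors can be partitioned into mutually independent groups. Within each group, every combination of levels has probability at least $\delta$.

Condition I is the case of Condition G in which every group is a single factor.

We say that the chain has *geometric drift* if there are $a>0$, $\rho<1$, $b<\infty$, an integer $T\ge1$ and a finite function $V(d)\ge e^{a\|d\|_1}$ such that
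$$
E_dV(D_T)\le\rho V(d)+b\qquad(d\in\mathcal D).\tag{2.2}
$$
Because the increments are bounded, (2.2) implies $\sup_nE e^{a\|D_n\|_1}<\infty$.

## 3. Stability and asymptotic theory

Theorem 3.1 concerns a fixed design. Theorems 3.2 and 3.3 give matching upper and lower bounds as the design varies. Corollary 3.4 supplies the limits needed for inference. They are proved in Supplementary Appendices B, C, D and E, respectively.

**Theorem 3.1.** *Suppose Condition I holds, and either $p<1$ or the weights are equal. Then the range rule has geometric drift. The same is true for every distribution of $X$ within some total variation distance $\varepsilon_0>0$ of the given product distribution. All constants depend only on $\delta$, $F$, $p$ and the weights.*

**Theorem 3.2.** *There are positive constants $F_0,c,C$, depending only on $\delta$, with the following property. Suppose Condition G holds, the weights are equal, $F\ge F_0$ and $p\in(1/2,1]$. Then the range rule has geometric drift with $T=\lceil F/\theta^2\rceil$ and $\rho=e^{-c}$. For every $n\ge1$ and every margin $(f,\ell)$,*
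$$
E\exp\left(\frac{c\,\theta\,|D_{n,f\ell}|}{\sqrt F}\right)\le C.\tag{3.1}
$$
*Moreover,*
$$
\frac1F\,E\|D_n\|_1\le C\min\left\{\sqrt n,\frac{\sqrt F}{\theta}\right\}.\tag{3.2}
$$
*Under Condition I, (3.1) and (3.2) hold for every $F\ge1$, with constants depending only on $\delta$ and $p$.*

**Theorem 3.3.** *Suppose Condition G holds. There is $c>0$, depending only on $\delta$, such that for all $F,n\ge1$ and $\theta\in(0,1]$, every $\theta$-admissible design satisfies*
$$
\frac1F\,E\|D_n\|_1\ge c\min\left\{\sqrt n,\frac{\sqrt F}{\theta}\right\}.
$$

The range rule therefore attains the optimal order at every sample size, although it uses neither the magnitudes of the imbalances nor the factor distribution.

For rerandomization, generate $m$ allocation paths $Z^{(1)},\ldots,Z^{(m)}$ independently given one profile sequence. Let $\mathbf h(X_i)$ be the indicator vector of the joint stratum of participant $i$. For nonempty $I\subseteq\{1,\ldots,m\}$, define
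$$
\Xi_n^I=\frac1{\sqrt n}\sum_{i\le n}\mathbf h(X_i)\prod_{j\in I}Z_i^{(j)},
\qquad
\Xi_n^\varnothing=\frac1{\sqrt n}\sum_{i\le n}\{\mathbf h(X_i)-E\mathbf h(X)\}.
$$

**Corollary 3.4.** *Fix $m$ and a design covered by Theorem 3.1 or 3.2, with $p<1$. As $n\to\infty$, the $2^m$ vectors $\Xi_n^I$ converge jointly to independent centered Gaussian vectors, which may be degenerate. All second moments also converge.*

## 4. Design-stage implications

With $m=1$ and $m=3$, Corollary 3.4 gives the allocation limits described in Section 3 of Kojima (2026). The limiting covariances for $|I|=1$ and $|I|=2$ are the matrices $\Sigma_D$ and $\Psi_D$ of that paper. For the designs covered here, its sampling calibration, randomization calibration and variance-gap formula therefore need no assumed allocation limit. Its other conditions, on outcomes and calibration, are unchanged.

Theorems 3.2 and 3.3 also quantify the cost of adding factors. The optimal imbalance has the same order as under complete randomization until $n$ is of order $F/(2p-1)^2$, and its order stops growing thereafter. By (3.1), the expected largest marginal imbalance is at most $C\theta^{-1}\sqrt F\log(2F)$.

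Since these bounds are uniform, the design may change with $n$. Consider potential outcomes
$$
Y_i(a)=\alpha+a\Delta+\sum_f\beta_{fX_{if}}+e_i(a),\qquad a\in\{0,1\}.
$$
Assume that the pairs $(e_i(0),e_i(1))$ are independent draws from a fixed centered law with finite variances, and are independent of the profiles and assignments. Let $\widehat\Delta_n$ be the unadjusted difference in means.

**Corollary 4.1.** *Let $F$, $p$, $\beta$ and the factor distribution vary with $n$. Suppose the weights are equal, Condition G holds with fixed $\delta$, and $F\ge F_0$. If $(1+\|\beta\|_1)\sqrt F/\theta=o(\sqrt n)$, then*
$$
\sqrt n(\widehat\Delta_n-\Delta)\xrightarrow{d}\mathcal N\bigl(0,\;2\operatorname{Var}e_1(0)+2\operatorname{Var}e_1(1)\bigr).
$$

This is the limit that would result from knowing and subtracting all factor effects. For fixed $p$, it allows $F=o(\sqrt n)$ when $\|\beta\|_2$ is bounded, and $F=o(n)$ when $\|\beta\|_1$ is bounded. The number of strata, at least $2^F$, can then far exceed $n$.

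## 5. Discussion

For independent factors, the range rule keeps marginal imbalances bounded, and with equal weights it does so at the best possible order. Dependence is covered in two ways: by small perturbations for any fixed number of factors, and within bounded groups when the factors are numerous.

We do not prove stability for every positive joint distribution of a few strongly dependent factors. Any such distribution can, however, serve as one group in Condition G. Including enough independent fair coin tosses as auxiliary factors therefore makes the equally weighted rule stable for the original margins. We have not computed $F_0$, so this is an existence statement rather than a practical recommendation. The results concern two arms with equal allocation, and the bounds that are uniform in $F$ require equal weights.

# Supplementary Material

Positive constants $c,C$ may change between occurrences. They depend only on $\delta$, except in Appendix B. We write
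$$
\mathcal A\varphi(d)=E_d\varphi(D_1)-\varphi(d)
$$
for the one-step drift. Following Hajek (1982), we exponentiate functions with bounded increments. For this we use Hoeffding's lemma:
$$
|\xi|\le K\quad\Longrightarrow\quad Ee^{\lambda\xi}\le\exp(\lambda E\xi+\lambda^2K^2/2).\tag{H}
$$

## Appendix A. Preliminary estimates

Assume Condition G, with $G$ groups. Call a combination of levels within a group a *cell*. A group has at most $1/\delta$ cells, and hence at most $1/\delta$ margins and at most $1/\delta$ factors. In particular, $\delta F\le G\le F$.

### A.1 Centered imbalances

Let $v=(\mathbf 1(X_f=\ell))_{f,\ell}$ and $\pi=Ev$, so that $\delta\le\pi_{f\ell}\le1-\delta$. For a state $d$, define
$$
y=d-d_0\pi,\qquad \sigma_{f\ell}=\operatorname{sgn}d_{f\ell},\qquad u_{f\ell}=d_{f\ell}/\pi_{f\ell}.
$$
Subscripts $f$ and $g$ denote restriction to a factor and to a group. Note that $Eu_{fX_f}=d_0$ and $y_{f\ell}=\pi_{f\ell}(u_{f\ell}-d_0)$.

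For each factor, choose a *top* level maximizing $u_{f\ell}$ and a *bottom* level minimizing it. The difference $s_f$ between these two values is its *spread*. Both values are at distance at least $\delta s_f$ from $d_0$, so $cs_f\le\|y_f\|_1\le s_f$.

If $h_\ell$ is a nondecreasing function of $u_{f\ell}$, then
$$
\operatorname{Cov}(u_{fX_f},h_{X_f})
=\sum_{\ell<\ell'}\pi_{f\ell}\pi_{f\ell'}(u_{f\ell}-u_{f\ell'})(h_\ell-h_{\ell'})
\ge\delta^2s_f(h_{\rm top}-h_{\rm bottom}).\tag{A.1}
$$

Let $\mathcal H_g$ be the space of arrays on group $g$ that sum to zero within each factor. It contains $y_g$ and $v_g-\pi_g$. The matrix $\Sigma_g=\operatorname{Cov}(v_g)$ has eigenvalues in $[c,C]$ on $\mathcal H_g$. For the lower bound, the law of the group dominates $\delta$ times the uniform law on cells. Under the uniform law, $\langle x,v_g\rangle$ has variance at least $\delta\|x\|_2^2$ for $x\in\mathcal H_g$.

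We may therefore put
$$
|x|_g^2=\langle x,\Sigma_g^{-1}x\rangle\qquad(x\in\mathcal H_g).
$$
Tao and Zhang (2026b) use a related inverse-moment norm for their modified rule.

Call a factor *split* if its signs $\sigma_{f\ell}$ are not all equal. Call a group split if it contains a split factor.

**Lemma A.1.** *A split group satisfies $\langle y_g,\sigma_g\rangle\ge c|y_g|_g$ and $|y_g|_g\ge c|d_0|$. An unsplit group satisfies $|y_g|_g\le C|d_0|$.*

*Proof.* For a split factor, both $0$ and $d_0$ lie between the bottom and top values of $u_{f\ell}$, so $s_f\ge|d_0|$. Also, (A.1) gives $\langle y_f,\sigma_f\rangle\ge\delta^2s_f$.

For an unsplit factor, all signs equal $\operatorname{sgn}d_0$. Hence $\|d_f\|_1=|d_0|$, $\|y_f\|_1\le2|d_0|$ and $\langle y_f,\sigma_f\rangle=0$. Summing over the factors of the group proves the claims. ∎

For $H\ge1$, define
$$
\psi_g=(H^2+|y_g|_g^2)^{1/2},\qquad
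Q_g=E\bigl[\operatorname{sgn}B(d,X)\,\langle\Sigma_g^{-1}y_g,v_g-\pi_g\rangle\bigr].
$$
We have $|Q_g|\le C|y_g|_g$. For an unsplit group, $Q_g=0$, because the vote is then independent of $v_g$.

One step changes $y_g$ by $Z(v_g-\pi_g)$, and so changes $\psi_g$ by at most $C$. By (2.1), $\mathcal A|y_g|_g^2\le-2\theta Q_g+C$. Concavity of the square root gives
$$
\mathcal A\psi_g\le-\theta Q_g/\psi_g+C/H.\tag{A.2}
$$

### A.2 Time spent at zero

Consider $T$ steps of a $\theta$-admissible design, conditional on the preceding history. Let $P^\circ$ be the law under which these $T$ signs are fair, independent, and independent of the profiles.

The likelihood ratio of the design with respect to $P^\circ$ is $\prod_i(1+Z_im_i)$, where $m_i$ is the left side of (2.1). Its second moment under $P^\circ$ is at most $(1+\theta^2)^T$. By Cauchy–Schwarz, every nonnegative function $\xi$ of these steps satisfies
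$$
E\xi\le e^{\theta^2T/2}(E^\circ\xi^2)^{1/2}.\tag{A.3}
$$

For any fixed signs $z_i$ and any $t\ge0$,
$$
\sup_kP\Bigl(\sum_{i\le t}z_i\mathbf 1(X_{if}=\ell)=k\Bigr)\le\frac C{\sqrt{t+1}}.\tag{A.4}
$$
This follows by Fourier inversion, since the characteristic function at $s$ has modulus $\{1-4\pi_{f\ell}(1-\pi_{f\ell})\sin^2(s/2)\}^{t/2}$.

Put $N(d)=\sum_{f,\ell}\pi_{f\ell}\mathbf 1(d_{f\ell}=0)$. This is the expected number of zero margins to which the next participant belongs.

**Lemma A.2.** *There is $c_0\in(0,1]$ such that, for every initial state and every $T\ge1$,*
$$
E_d\exp\Bigl\{\frac{c_0}{\sqrt T}\sum_{t=0}^{T-1}N(D_t)\Bigr\}\le e^{(F+\theta^2T)/2}.
$$

*Proof.* We use the moment argument of Khas'minskii (1959). Let $N_g$ be the contribution of group $g$ to $N$. Work under $P^\circ$, conditional on all $T$ signs. The groups then evolve independently, each with independent increments.

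By (A.4), the conditional expectation of $\sum_{t=s}^{T-1}N_g(D_t)$, given the first $s$ profiles, is at most $K=C\sqrt T$. Expanding a $k$th power over weakly ordered times and conditioning successively gives
$$
E^\circ\Bigl[\Bigl(\sum_{t<T}N_g(D_t)\Bigr)^k\Bigm|Z_1,\ldots,Z_T\Bigr]\le k!\,K^k.
$$
Thus $\exp\{\sum_tN_g(D_t)/(2K)\}$ has conditional mean at most $2$. Multiplying over groups,
$$
E^\circ\exp\Bigl\{\sum_tN(D_t)/(2K)\Bigr\}\le2^G\le e^F.
$$
Now apply (A.3) with $\xi=\exp\{\sum_tN(D_t)/(4K)\}$. ∎

## Appendix B. Proof of Theorem 3.1

Here every group is a single factor. Constants may depend on $\delta$, $F$, $p$ and the weights.

### B.1 One-step drift

Call a factor *pivotal* if, for some levels of the other factors, moving it from its bottom to its top level strictly increases $\operatorname{sgn}B$. A pivotal factor is split. Let $s^*(d)$ be the largest spread of a pivotal factor, or $0$ if there is none.

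Since $\Sigma_f=\operatorname{diag}(\pi_f)-\pi_f\pi_f^\top$, we have $\Sigma_fu_f=y_f$. The kernel of $\Sigma_f$ consists of constant vectors, so
$$
\langle\Sigma_f^{-1}y_f,v_f-\pi_f\rangle=u_{fX_f}-d_0.
$$
Hence $Q_f=\operatorname{Cov}(u_{fX_f},h_{X_f})$, where $h_\ell=E[\operatorname{sgn}B\mid X_f=\ell]$.

By independence, $h_\ell$ is a nondecreasing function of $u_{f\ell}$. For a pivotal factor, $h_{\rm top}-h_{\rm bottom}\ge\delta^{F-1}$. Thus (A.1) shows that $Q_f\ge0$ always, and that $Q_f\ge cs_f$ for a pivotal factor. By (A.2),
$$
\mathcal A\Bigl(H\sum_f\psi_f\Bigr)\le C_1-c_1\min(s^*,H),
$$
where $c_1$ and $C_1$ do not depend on $H$.

Call $d$ *aligned* if $d_0\ne0$ and $\operatorname{sgn}B(d,x)=\operatorname{sgn}d_0$ for every profile $x$. At an aligned state, $\mathcal A|d_0|=-\theta$. Define
$$
L=H\sum_f\psi_f+\frac{C_1+1}{\theta}|d_0|,\qquad C_2=C_1+\frac{C_1+1}\theta,\qquad x_0=\frac{C_2+1}{c_1}.
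$$
Then $\mathcal AL\le-1$ at aligned states. At all states,
$$
\mathcal AL\le C_2-c_1\min(s^*,H).\tag{B.1}
$$
We will choose $H\ge x_0$, so that $\mathcal AL\le-1$ whenever $s^*\ge x_0$.

At a nonzero state that is not aligned, $\operatorname{sgn}B(d,\cdot)$ is not constant. Indeed, if $d_0>0$, the profile of top levels has a positive vote, so a constant sign would imply alignment. The case $d_0<0$ is symmetric. If $d_0=0$, the top and bottom profiles have votes of opposite signs.

At such a state, passing from the bottom profile to the top profile one factor at a time finds a pivotal factor. That factor is split, so $s^*\ge|d_0|$. Consequently, $\mathcal AL\le-1$ whenever $|d_0|\ge x_0$.

### B.2 States with small overall imbalance

Suppose now that $|d_0|<x_0$.

*Equal weights.* Take $H=x_0$. Suppose some factor $f$ has $s_f\ge x_0/\delta$. Its top sign is then $1$ and its bottom sign is $-1$.

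If $d$ is not aligned, the bottom vote is at most $0$ and the top vote is at least $0$. Move the other factors from bottom to top, one at a time. The integer $B-\sigma_{fx_f}$ starts at most $1$, ends at least $-1$, and increases in steps of at most $2$. It therefore visits $\{-1,0,1\}$. At that configuration, moving $f$ from bottom to top increases the sign of the vote. Hence $f$ is pivotal and $s^*\ge x_0$. Thus $\mathcal AL\le-1$, whether or not $d$ is aligned.

*General weights, $p<1$.* Every specified profile and sign has probability at least $q=\delta^F(1-p)$ at each step. For $j=0,\ldots,F-1$, recursively set $T_j=\lceil(3F+1)x_j\rceil$ and choose $x_{j+1}>x_j$ so that
$$
c_1q^{T_j}(x_{j+1}-T_j/\delta)\ge C_2(T_j+1)+1.\tag{B.2}
$$
Take $H=x_F$.

Suppose $\max_fs_f\ge x_F$. Then one of the $F$ intervals $[x_j,x_{j+1})$ contains no spread. Fix such a $j$, and call a factor *small* if $s_f<x_j$.

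There is a sequence of $t\le T_j$ steps that makes the overall imbalance and all margins of the small factors zero. First use $|d_0|$ steps to make the overall imbalance zero. Each small factor then has $\ell_1$ norm at most $3x_j$. Two participants with opposite signs, whose profiles differ only in that factor, can reduce this norm by $2$ and leave all other factors unchanged. Repeat until the small factors are zero.

A step changes each spread by at most $1/\delta$. At the final state, the remaining factors therefore have spreads at least $x_{j+1}-T_j/\delta>0$. This state is nonzero and not aligned, so one of these factors is pivotal. The sequence has probability at least $q^{T_j}$. Summing (B.1) over $t+1$ steps and using (B.2) gives
$$
E_dL(D_{t+1})\le L(d)-1.
$$

### B.3 Geometric drift

In both cases we have found a finite set $\mathcal C$ and integers $1\le\tau(d)\le T_*$ such that
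$$
E_dL(D_{\tau(d)})\le L(d)-1\qquad(d\notin\mathcal C).
$$
This is a state-dependent drift condition in the sense of Meyn and Tweedie (1994).

The increments of $L$ are bounded by a constant $K$. Keep $L$ and $\tau$ fixed, and change the law of $X$ by at most $\varepsilon_0$ in total variation. By coupling, the left side changes by at most $2KT_*^2\varepsilon_0$. For small $\varepsilon_0$, the inequality therefore persists with $1/2$ in place of $1$.

Put $V=e^{\lambda L}$, and set $\tau=1$ on $\mathcal C$. For small $\lambda$, (H) gives $E_dV(D_{\tau(d)})\le e^{-\lambda/4}V(d)$ outside $\mathcal C$. With $\gamma=\lambda/(4T_*)$, it follows that
$$
e^{\gamma\tau(d)}E_dV(D_{\tau(d)})\le V(d)+C\qquad(d\in\mathcal D).
$$
Let $t_0=0$, $t_{k+1}=t_k+\tau(D_{t_k})$ and $\nu=\min\{k:t_k\ge n\}$. Summing up to the bounded stopping time $\nu$ yields
$$
E_d\bigl[e^{\gamma t_\nu}V(D_{t_\nu})\bigr]\le V(d)+C\sum_{t<n}e^{\gamma t}.
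$$
Since $n\le t_\nu\le n+T_*$, we have $V(D_n)\le CV(D_{t_\nu})$. Hence
$$
E_dV(D_n)\le Ce^{-\gamma n}V(d)+C.
$$
Finally, $L\ge c\|d\|_1$. Taking $n$ large proves (2.2). ∎

## Appendix C. Proof of Theorem 3.2

The weights are now equal, and $F$ is large in terms of $\delta$. Put
$$
r=\sqrt F/\theta,\qquad \Lambda=12/c_0,\qquad \mu(d)=EB(d,X).
$$
Let $S(d)$ be the number of split groups. We distinguish three kinds of state:

- *degenerate*: $d_0=0$ and $S<\delta G/4$;
- *central*: $S\ge\delta G/4$ and $|\mu|\le\Lambda\sqrt F$;
- *remote*: all others.

At central states, the centered imbalances have a restoring drift. At remote states, $\|d\|_1$ has negative drift apart from the contribution of zero margins, which Lemma A.2 controls. Degenerate states are rarely entered.

### C.1 Response of the vote

**Lemma C.1.** *For all sufficiently large $F$, the following hold.*

1. *At a nondegenerate state, $Q_g\ge-C|y_g|_g/F$ for every group.*
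2. *At a central state, $Q_g\ge c|y_g|_g/\sqrt F$ for every split group.*
3. *At a remote state, $|\mu|>\Lambda\sqrt F$.*
4. *From any state, the next state is degenerate with probability at most $e^{-cF}$.*

*Proof.* Suppose first that $S<\delta G/4$ and $d_0\ne0$. At most $F/4$ factors are split, and every other factor contributes $\operatorname{sgn}d_0$ to the vote. Thus $B\operatorname{sgn}d_0\ge F/2$ for every profile. It follows that all $Q_g$ vanish and that $|\mu|\ge F/2>\Lambda\sqrt F$. This proves part 3, and part 1 for these states.

Now suppose $S\ge\delta G/4$. Fix $g$, and write $B_g=\langle\sigma_g,v_g\rangle$ and $R=B-B_g$. The integer variable $R$ is independent of $v_g$. We extract a binomial part from it, as in McDonald (1979).

Each split group has two cells whose contributions to the vote differ by $1$ or $2$. Hence, for one value $k\in\{1,2\}$, there are $m\ge cF$ groups other than $g$ with such a difference equal to $k$. Generate each of these groups as a mixture. With probability $2\delta$, toss a fair coin between its two cells; otherwise, draw from the residual law.

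Let $\mathcal B$ record the mixture choices and all draws except these coin tosses. Given $\mathcal B$,
$$
R=R'+k\operatorname{Bin}(M,1/2),
$$
where $R'$ and $M$ are $\mathcal B$-measurable integers. Here $M\sim\operatorname{Bin}(m,2\delta)$, so $P(M<\delta m)\le e^{-cF}$.

By Fourier inversion, adjacent probabilities of $\operatorname{Bin}(M,1/2)$ differ by at most
$$
\frac1{2\pi}\int_{-\pi}^{\pi}|s|\,|\cos(s/2)|^M\,ds\le\frac C{M+1}.
$$
For either value of $k$, we conclude that
$$
\sup_j|P(R=j+1)-P(R=j-1)|\le C/F.\tag{C.1}
$$

Let $h(j)=E\operatorname{sgn}(j+R)$. Then $h(j+1)-h(j)=P(R\in\{-j-1,-j\})$. By (C.1), the second differences of $h$ are at most $C/F$ in absolute value. With $\phi_g=P(R\in\{-1,0\})$, this gives
$$
h(j)=h(0)+\phi_gj+O(1/F)\qquad(|j|\le1/\delta).
$$
Since $|B_g|\le1/\delta$ and $E[B_g(v_g-\pi_g)]=\Sigma_g\sigma_g$,
$$
Q_g=E\bigl[h(B_g)\langle\Sigma_g^{-1}y_g,v_g-\pi_g\rangle\bigr]
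=\phi_g\langle y_g,\sigma_g\rangle+O(|y_g|_g/F).\tag{C.2}
$$
The leading term is nonnegative, which proves part 1.

At a central state, $|ER|\le C\sqrt F$. Also, $\operatorname{Var}E[R\mid\mathcal B]\le\operatorname{Var}R\le CF$. By Chebyshev's inequality, with probability at least $1/2$ we have both $M\ge\delta m$ and $|R'+kM/2|\le C\sqrt F$.

At least one of $-1$ and $0$ belongs to $R'+k\mathbb Z$. On the event just described, the corresponding binomial index is within $C\sqrt M$ of $M/2$. By Stirling's formula, it has probability at least $c/\sqrt F$. Thus $\phi_g\ge c/\sqrt F$. Lemma A.1 and (C.2) now prove part 2.

Finally, the next state can be degenerate only if $|d_0|=1$ and $Z=-d_0$. More than $(1-\delta/4)G$ groups must then become zero, so they must satisfy $v_g=d_0d_g$. These events are independent across groups, and each has probability at most $1-\delta$. Hoeffding's inequality proves part 4. ∎

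### C.2 A Lyapunov function

Fix a group $g_0$, and put $\omega_g=\{G^{-1}+\mathbf 1(g=g_0)\}/2$. Let $\varepsilon,\kappa\in(0,1]$ be parameters to be chosen. Until they are chosen, constants do not depend on them.

Set $\lambda=\varepsilon/r\le1$, and take $H=1/\lambda$ in the definition of $\psi_g$. Define
$$
U_1=\frac1\lambda\log\sum_g\omega_ge^{\lambda\psi_g},\qquad
U_2=\frac1G\sum_g\psi_g,\qquad
q_g=\omega_ge^{\lambda(\psi_g-U_1)}.
$$
The $q_g$ sum to one, and both $U_1$ and $U_2$ have increments bounded by $C$.

Use $\log x\le x-1$, and $e^x\le1+x+Cx^2$ for bounded $x$. These give $\mathcal AU_1\le\sum_gq_g\mathcal A\psi_g+C\lambda$. Hence (A.2) implies
$$
\mathcal A(U_1+U_2)\le-\theta J+C\lambda,\qquad
J=\sum_g\Bigl(q_g+\frac1G\Bigr)\frac{Q_g}{\psi_g}.\tag{C.3}
$$
Choose $K$, depending only on $\delta$, so that $|J|\le K-1$ at every state. Define
$$
L=U_1+U_2+\frac\kappa F\|d\|_1+K\theta\,\mathbf 1(d\text{ is degenerate}).
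$$
Its increments are bounded by $C$.

**Lemma C.2.** *There are $a_*\in(0,1]$ and $C_*$, depending only on $\delta$, such that $J\ge a_*/\sqrt F$ at every central state with $\lambda L\ge C_*$.*

*Proof.* At a central state, every term of $J$ is nonnegative. Lemma C.1 gives
$$
J\ge\frac c{\sqrt F}\sum_{g\text{ split}}\Bigl(q_g+\frac1G\Bigr)\frac{|y_g|_g}{\psi_g}.
$$

If $\lambda|d_0|\ge1$, Lemma A.1 gives $|y_g|_g/\psi_g\ge c$ for every split group. There are at least $\delta G/4$ of them, so the weights $1/G$ prove the claim.

If $\lambda|d_0|<1$, Lemma A.1 gives a constant $C_3\ge2$ such that all unsplit groups have $\lambda\psi_g\le C_3$. Groups with $\lambda\psi_g>C_3$ are therefore split, and they satisfy $|y_g|_g/\psi_g\ge1/2$.

Since $\omega_g\ge1/(2G)$, Jensen's inequality gives $\lambda U_2\le\lambda U_1+\log2$. Also, $\|d\|_1/F\le|d_0|+CU_2$. Thus $\lambda L\le C(1+\lambda U_1)$. For large $C_*$, the hypothesis forces $e^{\lambda U_1}\ge2e^{C_3}$. The groups with $\lambda\psi_g>C_3$ then carry at least half of the weights $q_g$, which proves the claim. ∎

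For integer $x$ and $z=\pm1$, we have $|x+z|-|x|=z\operatorname{sgn}x+\mathbf 1(x=0)$. Therefore
$$
\mathcal A\|d\|_1=-\theta E\bigl[(B-w_0\operatorname{sgn}d_0)\operatorname{sgn}B\bigr]+N(d)
\le-\theta|\mu|+\theta+N(d).\tag{C.4}
$$

Choose $\kappa=a_*/\Lambda$. We claim that
$$
\mathcal AL\le-\frac{a_*}r\mathbf 1(\lambda L\ge C_*)+\frac{\kappa N(d)}F+C\Bigl(\frac\theta F+\lambda\Bigr).\tag{C.5}
$$
At a nondegenerate state, the last term of $L$ has drift at most $K\theta e^{-cF}\le C\theta/F$. The three cases are then as follows.

- At a central state, use (C.3), (C.4), $J\ge0$ and Lemma C.2.
- At a remote state, $J\ge-C/F$. The first term in the bound (C.4) contributes at most $-\kappa\theta\Lambda/\sqrt F=-a_*/r$.
- At a degenerate state, the next overall imbalance is $\pm1$, so the indicator in $L$ drops to zero. Together with $-\theta J$, this contributes at most $-\theta\le-a_*/r$.

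This proves (C.5).

Put $W=e^{\lambda L}$, $\eta=\lambda\kappa/F$ and $\zeta=\varepsilon a_*/2$. When (H) is applied to (C.5), the error in the exponent is at most
$$
C\lambda\Bigl(\frac\theta F+\lambda\Bigr)=\frac{C\varepsilon}{r^2}\bigl(F^{-1/2}+\varepsilon\bigr).
$$
Fix $\varepsilon$ small and $F_0$ large, depending only on $\delta$, so that this is at most $\zeta/r^2$ for $F\ge F_0$. Then, at every state,
$$
E_dW(D_1)\le e^{\eta N(d)}\bigl\{e^{-\zeta/r^2}W(d)+C/r^2\bigr\}.\tag{C.6}
$$
For states with $\lambda L<C_*$, this uses $W\le e^{C_*}$ and $e^{\zeta/r^2}-e^{-\zeta/r^2}\le C/r^2$.

### C.3 Completion of the proof

Let $T=\lceil r^2\rceil\le2r^2$ and $\mathcal N_t=\sum_{s<t}N(D_s)$. Iterating (C.6) gives
$$
E_d\bigl[W(D_t)e^{-\eta\mathcal N_t}\bigr]\le e^{-\zeta t/r^2}W(d)+C\qquad(t\le T).\tag{C.7}
$$

For this $T$, the bound in Lemma A.2 is at most $e^{3F/2}$. Moreover, for large $F$,
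$$
\frac{\eta\sqrt T}{c_0}\le\frac{2\varepsilon\kappa}{c_0F}\le1.
$$
Jensen's inequality and the choice $\Lambda=12/c_0$ therefore give
$$
E_de^{\eta\mathcal N_T}\le e^{3\varepsilon\kappa/c_0}=e^{\zeta/2}.\tag{C.8}
$$

Set $V=W^{1/2}$. By Cauchy–Schwarz, (C.7) and (C.8),
$$
E_dV(D_t)\le e^{\zeta/4}\bigl\{e^{-\zeta t/(2r^2)}V(d)+C\bigr\}\qquad(t\le T).\tag{C.9}
$$
At $t=T$, this gives (2.2) with $\rho=e^{-\zeta/4}$, since $V\ge\exp\{\lambda\kappa\|d\|_1/(2F)\}$.

We have $V(0)\le C$. Iterating (C.9) over blocks of length $T$, and once more over the remainder, yields $\sup_nEV(D_n)\le C$.

For a factor $f$ in group $g_0$, we have $|d_{f\ell}|\le|d_0|+C\psi_{g_0}$. Since $\omega_{g_0}\ge1/2$ and $\|d\|_1\ge F|d_0|$,
$$
\lambda L\ge\lambda\psi_{g_0}-\log2+\lambda\kappa|d_0|\ge c|d_{f\ell}|/r-\log2.
$$
The group $g_0$ was arbitrary, so (3.1) follows.

There are at most $F/\delta$ margins, so (3.1) implies (3.2) when $n\ge r^2$. When $n<r^2$, use (C.4), Lemma A.2 with $T=n$, and Jensen's inequality:
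$$
E\|D_n\|_1\le n\theta+E\mathcal N_n\le n\theta+\frac{\sqrt n\,(F+\theta^2n)}{2c_0}\le CF\sqrt n.
$$
Finally, under Condition I, Theorem 3.1 covers the finitely many values $F<F_0$, with constants depending on $\delta$ and $p$. ∎

## Appendix D. Proof of Theorem 3.3

We use a change-of-measure form of the usual first-moment argument for discrepancy lower bounds. Let $T=\min\{n,\lceil F/\theta^2\rceil\}$, so that $\theta^2T\le2F$. Condition on the first $n-T$ profiles and assignments, and select one margin from each group.

For $x\ge0$, let $\mathcal E$ be the event that at least $G/2$ selected margins have absolute value at most $x$ at time $n$. Under $P^\circ$, given the last $T$ signs, these margins are independent. By (A.4), each lies in $[-x,x]$ with probability at most $q=C(2x+1)/\sqrt T$.

If $q\le1$, a union bound gives $P^\circ(\mathcal E)\le2^Gq^{G/2}$. By (A.3) and $F\le G/\delta$,
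$$
P(\mathcal E)\le\bigl\{e^{1/\delta}(4q)^{1/4}\bigr\}^G.
$$
This is at most $1/2$ if $x=c\sqrt T$ and $T\ge T_0$, for suitable $c$ and $T_0$ depending only on $\delta$. In that case,
$$
E\|D_n\|_1\ge Gx/4\ge cF\sqrt T.
$$

It remains to treat $T<T_0$. Given $D_{n-1}$, at most one cell of a group can make all its margins zero at time $n$, whichever sign is assigned. That cell has probability at most $1-\delta$. Hence $E\|D_n\|_1\ge\delta G\ge cF\sqrt T$ in this case too. ∎

## Appendix E. Proofs of the corollaries

### E.1 Proof of Corollary 3.4

The passage from geometric drift to joint allocation limits is due to Kojima (2026). We give a regeneration proof for completeness.

The $m$ imbalance arrays form a Markov chain. Restrict it to the states reachable from the joint origin. From any such state, the origin can be reached by repeating the same profiles with all signs reversed. This has positive probability because $p<1$.

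The function $\bar V=\sum_jV(d^{(j)})$ satisfies (2.2) with $mb$ in place of $b$, and its sublevel sets are finite. Outside a large sublevel set, its expectation contracts by the factor $(1+\rho)/2$ over $T$ steps. Return times to this set therefore have geometric tails. From each of its finitely many states, the origin is reached within a bounded time with probability bounded below. Thus the return time $\tau$ to the origin has an exponential moment.

Successive returns cut the trial into independent, identically distributed cycles. Let $\xi^I$ be the sum over one cycle of the summands defining $\sqrt n\,\Xi_n^I$. Its norm is at most $2\tau$, and Wald's identity gives $E\xi^\varnothing=0$.

Reversing all signs of path $j$ preserves the law of a cycle. It changes the sign of $\xi^I$ exactly when $j\in I$. Hence $E\xi^I=0$ for nonempty $I$, and $E[\xi^I(\xi^{I'})^\top]=0$ for $I\ne I'$.

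Let $\nu_n$ be the number of cycles needed to cover $n$ participants. It is a stopping time, and $\nu_n/n\to1/E\tau$ almost surely and in mean. Completing the last cycle changes each sum by at most twice the longest of the first $n$ cycle lengths. This error is $o(\sqrt n)$ in $L^2$.

Anscombe's central limit theorem now gives a joint Gaussian limit. Its diagonal covariance blocks are $\operatorname{Cov}(\xi^I)/E\tau$, and its off-diagonal blocks are zero. Wald's second identity gives convergence of the second moments. ∎

### E.2 Proof of Corollary 4.1

By (3.1), $E|D_{n,f\ell}|$ and $E|D_{n,0}|$ are at most $C\sqrt F/\theta$. In particular, both arm sizes are $n/2+o_p(n)$.

If $n_{f\ell}$ participants have level $\ell$ of factor $f$, the difference between its proportions in the two arms is
$$
\frac{2(nD_{n,f\ell}-n_{f\ell}D_{n,0})}{n^2-D_{n,0}^2}.
$$
On the event $|D_{n,0}|\le n/2$, the factor effects therefore contribute at most
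$$
\frac Cn\sum_{f,\ell}|\beta_{f\ell}|\bigl(|D_{n,f\ell}|+|D_{n,0}|\bigr)
$$
to $|\widehat\Delta_n-\Delta|$. This bound has expectation at most $C\|\beta\|_1\sqrt F/(\theta n)=o(n^{-1/2})$.

Given the profiles and assignments, the remaining term is a difference of two independent sample means of errors. The ordinary central limit theorem completes the proof. ∎

## References

Bansal, N. and Spencer, J. H. (2020). On-line balancing of random inputs. *Random Structures & Algorithms* 57, 879–891.

Coart, E., Bamps, P., Quinaux, E., Sturbois, G., Saad, E. D., Burzykowski, T. and Buyse, M. (2023). Minimization in randomized clinical trials. *Statistics in Medicine*, doi:10.1002/sim.9916.

Czerwiński, W., Dadush, D., Ergen, E., Ghosh, A., Lasota, S. and Orlikowski, Ł. (2026). Greedy vector balancing. arXiv:2606.17991.

Hajek, B. (1982). Hitting-time and occupation-time bounds implied by drift analysis with applications. *Advances in Applied Probability* 14, 502–525.

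Hu, F. and Zhang, L.-X. (2020). On the theory of covariate-adaptive designs. arXiv:2004.02994.

Hu, Y. and Hu, F. (2012). Asymptotic properties of covariate-adaptive randomization. *Annals of Statistics* 40, 1794–1815.

Johnson, V. P., Gekhtman, M. and Kuznetsova, O. M. (2024). Validity of tests for time-to-event endpoints in studies with the Pocock and Simon covariate-adaptive randomization. Preprint version: arXiv:2202.03892.

Khas'minskii, R. Z. (1959). On positive solutions of the equation $\mathfrak Au+Vu=0$. *Theory of Probability and Its Applications* 4, 309–318.

Kojima, M. (2026). Fast power evaluation under biased-coin minimization: sampling and randomization calibration. arXiv:2608.05527.

McDonald, D. R. (1979). On local limit theorem for integer-valued random variables. *Theory of Probability and Its Applications* 24, 613–619.

Meyn, S. P. and Tweedie, R. L. (1994). State-dependent criteria for convergence of Markov chains. *Annals of Applied Probability* 4, 149–168.

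Pocock, S. J. and Simon, R. (1975). Sequential treatment assignment with balancing for prognostic factors in the controlled clinical trial. *Biometrics* 31, 103–115.

Tao, Y. and Zhang, L.-X. (2026a). Theoretical properties of covariate-adaptive randomization with a diverging number of covariates. arXiv:2608.13442.

Tao, Y. and Zhang, L.-X. (2026b). An improved minimization method: eliminating shift and variance inflation while maintaining marginal balance. arXiv:2611.08378.

Zhai, G. and Hu, F. (2026). Strong simultaneous inference for restricted mean survival time processes in multi-arm trials under covariate-adaptive randomization. arXiv:2610.27466.

Zhao, Z., Song, Y., Jiang, W. and Tu, D. (2024). Consistent covariances estimation for stratum imbalances under minimization method for covariate-adaptive randomization. *Scandinavian Journal of Statistics* 51, 861–890.
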